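\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{A short solution of the generalised Oberwolfach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keevash and Staden showed that a large dense quasirandom $r$-regular
digraph has a decomposition into any prescribed list of $r$
one-factors. We give a short proof of this theorem. It treats all
cycle lengths at once, and uses neither the existence of designs nor
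any blow-up lemma.
\end{abstract}

\section{Introduction}

Suppose that an odd number of people dine together repeatedly at a
fixed set of round tables, with no seat to spare. Ringel asked at
Oberwolfach in 1967 whether they can be seated so that any two of them
are neighbours at precisely one meal. Each meal is described by a
two-factor, that is, a spanning $2$-regular graph.

\nib{Oberwolfach Problem (Ringel).}
For which odd $n$ and $n$-vertex two-factors $F$ is $K_n$ an
edge-disjoint union of copies of $F$?

\medskip

Keevash and Staden \cite{KS} answered a much more general question for
large $n$, allowing the factors to differ and the host graph to be any
dense quasirandom regular graph. Our purpose is to give a simpler
proof of their result.

A graph $G$ on $n$ vertices has density $d(G)=2|E(G)|/n^2$. It is
\emph{$(\eps,t)$-typical} if any $j\le t$ distinct vertices have
$((1\pm\eps)d(G))^j n$ common neighbours.

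\begin{theo}[\cite{KS}]\label{undir}
Given $\alpha>0$, there are $t$, $\eps>0$ and $n_0$ for which the
following holds. If $n\ge n_0$, $r>\alpha n$, and $G$ is a
$2r$-regular $(\eps,t)$-typical graph on $n$ vertices, then $G$
decomposes into copies of any $r$ given two-factors on $n$ vertices.
\end{theo}

This follows from a theorem on digraphs. Our digraphs have no loops,
but may have pairs of opposite arcs. A digraph $G$ on $n$ vertices has
density $d(G)=|E(G)|/n^2$. (Dividing by $n(n-1)$ instead would only
affect $\eps$.) It is \emph{$(\eps,t)$-typical} if for any disjoint
vertex sets $S^+,S^-$ of total size $j\le t$, the number of vertices
that are outneighbours of all of $S^+$ and inneighbours of all of
$S^-$ is $((1\pm\eps)d(G))^j n$. It is \emph{$r$-regular} if all its
in- and outdegrees are $r$. A \emph{one-factor} is a vertex-disjoint
union of directed cycles. As in \cite{KS}, these have length at least
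three, which is necessary since $G$ need not have any opposite arcs.

\begin{theo}[\cite{KS}]\label{main}
Given $\alpha>0$, there are $t$, $\eps>0$ and $n_0$ for which the
following holds. If $n\ge n_0$, $r>\alpha n$, and $G$ is an
$r$-regular $(\eps,t)$-typical digraph on $n$ vertices, then $G$
decomposes into copies of any $r$ given one-factors on $n$ vertices.
\end{theo}

Ringel's problem was first solved for large $n$ by Glock, Joos, Kim,
K\"uhn and Osthus \cite{GJKKO}, to whom we refer for its long history.
Ehard and Joos \cite{EJ} proved a theorem that includes the case of
Theorem~\ref{undir} in which linearly many factors have linearly many
cycles of bounded length. These two papers and \cite{KS} all complete
their decompositions using Keevash's general theorem on designs
\cite{K2}. To our knowledge, \cite{KS} contains the only previous
proof of Theorem~\ref{main}. That proof sorts the factors into cases
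by cycle length, encodes long cycles by twisted wheels along random
systems of intervals, and uses the nibble and the blow-up lemma as
well as \cite{K2}.

We replace the appeal to \cite{K2} by an explicit absorber, whose only
operation is to permute vertices within a factor. This operation
preserves every cycle type, so the cases and the encoding are no
longer needed. The one substantial result that we quote is a form of
the nibble (Theorem~\ref{egj}). Otherwise we use Chernoff bounds,
K\"onig's theorem, integrality of network flows and the existence of
bounded degree expanders.

Several ingredients have precedents. Our overall plan is that of the
refined absorption method of Delcourt and Postle \cite{DP}; see also
Keevash \cite{Kshort}. Our cells and links are analogues of the
refiners and fake edges of \cite{DP}, and our expanders play the part
of Montgomery's templates \cite{M}. Lemma~\ref{tri} is a form of the
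regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}, and
is close to a lemma of Kwan, Sah, Sawhney and Simkin
\cite[Lemma 8.11]{KSSS}. We prove it by averaging over random cones,
in the spirit of Gromov \cite{G}. We also use Valiant's routing
through random intermediate points \cite{VB}, and vertex exchanges
like those of Sauer and Spencer \cite{SS}. Recording the vertices used
by each factor in an auxiliary hypergraph follows \cite{GJKKO,KS}, and
the passage from Theorem~\ref{main} to Theorem~\ref{undir} follows
\cite{KS}.

\nib{Notation.}
We identify digraphs with their arc sets. Throughout, $t$ is a
sufficiently large absolute constant, and \emph{$\eps$-typical} means
$(\eps,t)$-typical. An $n$-vertex digraph $D$ is
\emph{$\eta$-balanced} if all its in- and outdegrees are
$(d(D)\pm\eta)n$. All factors have $n$ vertices, which we call
\emph{positions} to distinguish them from vertices of the host. A
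hypothesis $a\ll b$ means that $a$ is sufficiently small in terms
of~$b$.

A \emph{flow} on a set $U$ is a real linear combination of symbols
$[u,v]$ with $u,v\in U$, subject to $[v,u]=-[u,v]$; in particular
$[u,u]=0$. We write $\|f\|$ for the largest absolute value of a
coefficient of $f$. The linear map $\partial$ sends $[u,v]$ to the
formal difference $u-v$, and $f$ is a \emph{circulation} if
$\partial f=0$. We identify a walk with the sum of its steps, so
closed walks are circulations.

\section{Overview of the proof}\label{sec:over}

Consider first a triangle-factor. If we choose one vertex from each of
several triangles and permute the chosen vertices, then we obtain
another triangle-factor. Using two orthogonal Latin squares, we can
apply one permutation in several factors so that almost all the
changes cancel. The net effect is to exchange one small matching for
any other with the same tails and heads. By K\"onig's theorem, we can
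then exchange a small bipartite digraph for any other with the same
degrees.

The same works for arbitrary factors, since it only matters that each
permuted vertex is the middle of a path of length two.

Next consider a large sparse digraph $R$. Any two $\ell$-regular
subdigraphs of $R$ differ by a circulation between tails and heads. We
write all such circulations in terms of one sparse list of short
closed walks, and so reduce a large exchange to many small ones. This
gives an \emph{absorber}: a sparse digraph $A$ such that $A\cup L$
decomposes into a fixed set of our factors for every $\ell$-regular
$L\sub R$. It is constructed in section~\ref{sec:exact}.

It remains to take a random $R\sub G$ and pack the other factors into
$G\sm A$ so as to cover everything outside $R$. What is left is then
automatically regular. For this we prove a packing lemma in
section~\ref{sec:approx}. It completes the factors of the absorber,
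covers most of $G\sm(A\cup R)$, and covers the rest of it with the
help of $R$. These steps are put together in section~\ref{sec:pf}.

\section{Approximate decomposition}\label{sec:approx}

In the following packing lemma, the uncovered proportion $\theta$ may
be much smaller than the typicality error $\eps$. We need this because
removing the absorber will damage typicality by more than the absorber
can absorb.

\begin{lemma}\label{pack}
Let $n^{-1}\ll\eps\ll\alpha$ and $n^{-1}\ll\eta\ll\theta,\alpha$,
where $\theta\le1/2$. Let $D$ be an $\eps$-typical $\eta$-balanced
digraph on a set $V$ of $n$ vertices with $d(D)\ge\alpha$. Let
$(F_w:w\in W)$ be one-factors, where $|W|\le(1-\theta)d(D)n$. For each
$w$ let $S_w$ be a set of at most $\eta n$ positions of $F_w$ and let
$\psi_w:S_w\to V$ be injective. Suppose that each vertex lies in at
most $\eta n$ of the sets $\psi_w(S_w)$.

Then the $\psi_w$ extend to bijections $V(F_w)\to V$ under which the
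arcs of all the digraphs $F_w\sm F_w[S_w]$ are sent to distinct arcs
of $D$.
\end{lemma}

In this section, implicit constants depend only on $\alpha$ unless a
subscript indicates otherwise.

\subsection{Hypergraph matchings}

We use the nibble in the following form, due to Ehard, Glock and Joos.
For a function $\omega$ on edges and a set $M$ of edges, write
$\omega(M)=\sum_{e\in M}\omega(e)$.

\begin{theo}[{\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $\beta\in(0,1)$, $k\ge2$ and $\xi=\beta/(50k^2)$, and let $\Delta$
be sufficiently large. Let $\mc{G}$ be a $k$-uniform hypergraph with
degrees at most $\Delta$, codegrees at most $\Delta^{1-\beta}$ and at
most $\exp(\Delta^{\xi^2})$ edges. Given at most $\exp(\Delta^{\xi^2})$
functions $\omega:E(\mc{G})\to\mb{R}_{\ge0}$, there is a matching $M$
with $\omega(M)=(1\pm\Delta^{-\xi})\omega(E(\mc{G}))/\Delta$ for each
of them that satisfies
$\omega(E(\mc{G}))\ge\Delta^{1+\beta}\max_e\omega(e)$.
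\end{theo}

\begin{lemma}\label{nibble}
Let $n^{-1}\ll k^{-1}$. Let $\mc{G}$ be a multihypergraph with at most
$n^k$ edges, each of size between $1$ and $k$. Suppose its edges have
weights $x(e)\ge0$, with total at most $1$ on each vertex and at most
$n^{-1/2}$ on each pair of vertices. Given at most $n^k$ functions
$\omega:E(\mc{G})\to[0,k]$, there is a matching $M$ such that each of
them satisfies
\[ \omega(M)\ge(1-1/k)\textstyle\sum_e x(e)\omega(e)-n/k. \]
\end{lemma}

\begin{proof}
Let $\Delta=n^{k+1}$. Replace each edge $e$ by
$\lfloor x(e)\Delta\rfloor$ copies, and pad each copy to size $k+1$
with vertices of its own. Apply Theorem~\ref{egj} with
$\Delta^\beta=\sqrt n$. The total of $\omega$ over the copies is at
least $\Delta(\sum_e x(e)\omega(e)-1)$. This exceeds
$k\Delta^{1+\beta}$ unless the required inequality is trivial.
\end{proof}

\subsection{Regularity}

The weights will come from random triangles whose arcs are almost
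uniform, with an error governed by $\eta$ rather than $\eps$.

\begin{lemma}\label{tri}
Let $n^{-1}\ll\eps,\eta\ll\alpha$, let $D$ be an $\eps$-typical
$\eta$-balanced digraph on $n$ vertices of density $p\ge\alpha$, and
let $T$ be any orientation of a triangle. There is a probability
distribution $\mu_T$ on the embeddings of $T$ in $D$ under which every
embedding has probability $\Theta(n^{-3})$, and each arc of $T$ is
sent to each arc of $D$ with probability $(1\pm O(\eta))/|D|$.
\end{lemma}

\begin{proof}
Let $V(T)=\{1,2,3\}$ and take disjoint copies $V_1,V_2,V_3$ of $V(D)$.
Form a graph $\Gamma$ by joining $u\in V_i$ to $v\in V_j$ whenever
$ij\in T$ and $uv\in D$. Embeddings of $T$ correspond to triangles of
$\Gamma$, which we view as closed walks in the direction
$V_1\to V_2\to V_3\to V_1$. Let $g$ be the flow with value $1$ in this
direction on every edge of $\Gamma$. It suffices to give all triangles
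weights $\Theta(1/n)$ so that their weighted sum is within $O(\eta)$
of $g$ on every edge, and then normalise.

Start with all weights equal to $1/(p^2n)$, and let $f$ be $g$ minus
the weighted sum. By typicality $\|f\|\le3\eps$. By balance, the
coefficients $b_v$ of $\partial f=\partial g$ are $O(\eta n)$.

Choose $o\in V_1$ uniformly at random. For each $v\in V(\Gamma)$
choose a walk $\pi_v=oxyv$ as follows, independently given $o$. Take a
uniformly random neighbour $x\in V_2$ of $o$, subject to $x$ and $v$
being copies of different vertices. Then take a uniformly random
common neighbour $y$ of $x$ and $v$, in $V_3$ if $v\in V_1$ and in
$V_1$ otherwise. Each edge $uv$ gives a closed walk
$C_{uv}=\pi_u+[u,v]-\pi_v$ of length seven, and
\begin{equation}\label{cone}
f=\sum_{uv\in\Gamma}f(uv)C_{uv}-\sum_v b_v\pi_v .
\end{equation}

Call $C_{uv}$ \emph{degenerate} if two of its seven vertices are
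copies of the same vertex of $D$. Otherwise we write it as a signed
sum of $O(1)$ triangles as follows. For each of its at most three
vertices $z\in V_3$, replace the two steps at $z$ by a path of length
two or three in the neighbourhood of $z$. This changes the walk by a
signed sum of triangles at $z$. The result is a closed walk of length
at most ten in $V_1\cup V_2$, which is a signed sum of triangles at a
common neighbour in $V_3$. We choose the additional vertices one at a
time, uniformly among the suitable ones that are not copies of
vertices already involved.

By typicality, every random choice above has $\Omega(n)$ options. So,
for fixed $v$ or $uv$, any specified outcome of $j$ choices has
probability $O(n^{-j})$. A given edge $e$ lies in $O(n^2)$ walks of
length three, and in $O(n^4)$ degenerate closed walks of length seven.
Hence
\[ \sum_v\mb{P}(e\in\pi_v)=O(1/n),\qquad
\sum_{uv}\mb{P}(C_{uv}\text{ is degenerate and contains }e)=O(1/n). \]
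Similarly, a given triangle lies in $O(n^{j-3})$ of the possible
$j$-vertex configurations formed by a walk $C_{uv}$ and its additional
vertices, and each has probability $O(n^{2-j})$. So the expected
number of times that it is used is $O(1/n)$.

Taking expectations in \eqref{cone} now expresses $f$ as a combination
of triangles with coefficients $O(\eps/n)$, up to an error $O(\eta)$
on each edge. Add these coefficients to the initial weights. As
$\eps\ll\alpha$, all weights remain $\Theta(1/n)$.
\end{proof}

\subsection{Proof of Lemma \ref{pack}}

Choose an integer $K$ with $\eta\ll K^{-1}\ll\theta,\alpha$. Put each
arc of $D$ in a reserve $Q$ independently with probability $\theta$,
and let $D'=D\sm Q$. By Chernoff bounds we can fix an outcome in which
$D'$ is $2\eps$-typical and $2\eta$-balanced,
$|D'|\ge(1-\eta)(1-\theta)|D|$, and the following holds.
\begin{itemize}
\item[$(*)$] Specify at most four distinct vertices, and for each of
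them a direction and one of $D'$ and $Q$. If $Q$ is specified $i$
times, then $\Omega(\theta^in)$ vertices are joined to them as
specified.
\end{itemize}

\nib{Pieces.}
Delete from $F_w$ the positions in $S_w$ and their neighbours. Then
delete at most $2n/K$ further positions so that all components have at
most $K$ positions, and finally delete the components with at most two
positions. In total $O(n/K)$ positions are deleted. The remaining
paths and cycles are the \emph{pieces} of $F_w$. A position is
\emph{interior} if it lies in a piece together with both its
neighbours. All but $O(n/K)$ positions of $F_w$ are interior.

Let $P$ be a piece, with positions $u_1,\dots,u_j$ in order. Join
$u_1$ by arcs to all positions of $P$ not yet adjacent to it. This
creates triangles $T_i=u_1u_iu_{i+1}$ for $2\le i<j$, to which we
apply Lemma~\ref{tri} in $D'$. Define a random homomorphism
$\phi_P:P\to D'$ by embedding $T_2$ according to $\mu_{T_2}$, and then
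each subsequent $T_i$ according to $\mu_{T_i}$ conditioned on the
images of $u_1$ and $u_i$. Each available choice for $u_{i+1}$ has
conditional probability $\Theta(1/n)$. By induction on $i$, the law of
the image of $T_i$ is pointwise within a factor $1\pm O_K(\eta)$ of
$\mu_{T_i}$. Therefore:
\begin{itemize}
\item[(a)] each arc of $P$ is sent to each arc of $D'$ with
probability $(1\pm O_K(\eta))/|D'|$, and so each position is sent to
each vertex with probability $(1\pm O_K(\eta))/n$;
\item[(b)] any $i$ positions have any specified images with
probability $O_K(n^{-i})$.
\end{itemize}
Call an outcome \emph{valid} if it is injective and avoids
$\psi_w(S_w)$. By (b), $\phi_P$ is invalid with probability
$O_K(\eta)$. For any position $u$ and vertex $v\notin\psi_w(S_w)$, the
probability that it is invalid and sends $u$ to $v$ is $O_K(\eta/n)$.

Let $a,b,v\in V$ be distinct. Suppose that an interior position has
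image $z$, and its predecessor and successor have images $y$ and $x$.
We call the position an \emph{$(a,b,v)$-pivot} if
$az,zb,yv,vx\in Q$. Thus $v$ could replace $z$, freeing $z$ to go
between $a$ and $b$. We claim that
\begin{itemize}
\item[(c)] for $2\le i<j$, with probability $\Omega(\theta^4)$ the map
$\phi_P$ is valid and makes $u_i$ an $(a,b,v)$-pivot.
\end{itemize}
Indeed, for $i>2$ choose distinct images outside $\{a,b,v\}$ for
$u_1,u_{i-1},u_i,u_{i+1}$ in turn. By $(*)$ there are
$\Omega(\theta^4n^4)$ embeddings of $T_{i-1}\cup T_i$ in $D'$ that
make $u_i$ a pivot, and each has probability $\Omega(n^{-4})$. For
$i=2$ argue likewise with $T_2$ alone. Subtracting $O_K(\eta)$ for
invalid outcomes gives (c), with a constant independent of $K$.

\nib{Embedding most pieces.}
Form a multihypergraph whose vertices are the pieces, the arcs of
$D'$, and the elements of $W\times V$. For each piece $P$ of each
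$F_w$ and each valid outcome $\phi$, include an edge consisting of
$P$, the arcs of $\phi(P)$, and all $(w,v)$ with $v$ in the image of
$\phi$. Give it weight $(1-1/K)\mb{P}(\phi_P=\phi)$.

By (a) and $|W|n\le(1-\theta)|D|$, the total weight on each vertex is
at most $1$. By (b), the total weight on each pair is $O_K(1/n)$.
Indeed, a pair that includes a piece prescribes at least one image in
that piece. Any other pair that includes some $(w,v)$ prescribes at
least two images in one of at most $n$ pieces. A pair of arcs
prescribes at least three images in one of at most $n^2$ pieces.

A matching gives arc-disjoint embeddings of some pieces in $D'$, which
together with the $\psi_w$ define partial injections
$\phi_w:V(F_w)\to V$. Say that $v$ is \emph{settled} for $w$ if it is
the image of an interior position under $\phi_w$. We apply
Lemma~\ref{nibble} with $k=3K$ to the functions counting settled
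vertices for each $w$, factors for which $v$ is settled for each $v$,
and pivots for each $(w,a,b,v)$. By (a), (c) and the bounds on invalid
outcomes, we obtain a matching such that:
\begin{enumerate}
\item for each $w$, all but $O(n/K)$ vertices are settled;
\item each vertex is settled for all but $O(n/K)$ choices of $w$;
\item each $\phi_w$ has $\Omega(\theta^4n)$ pivots for every triple
$(a,b,v)$ of distinct vertices.
\end{enumerate}
From now on, `settled' and `pivot' refer to these initial maps.

\nib{Filling the gaps.}
We extend the maps one position at a time, which takes $O(n/K)$ steps
for each $w$ by (i). Let $u$ be a position of $F_w$ with no image, and
let $v$ be a vertex not used by $\phi_w$. Let $a$ and $b$ be the
images of the predecessor and successor of $u$. If either is
undefined, choose it arbitrarily so that $a,b,v$ are distinct. Choose
an $(a,b,v)$-pivot of $\phi_w$, with associated vertices $y,z,x$, such
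that
\begin{itemize}
\item the pivot and its two neighbours still have their initial
images,
\item each of $y,z,x$ has been associated with a chosen pivot, in any
factor, fewer than $n/\sqrt K$ times, and
\item none of $az,zb,yv,vx$ has been used by any factor.
\end{itemize}
Then send $u$ to $z$ and the pivot to $v$. This keeps $\phi_w$
injective, and all new arcs are unused arcs of $Q$.

It remains to see that there is such a pivot. The first condition
excludes $O(n/K)$ pivots. There are $O(n^2/K)$ steps in all, so the
second excludes $O(n/\sqrt K)$. A vertex meets at most two arcs of
each factor, and it can only meet an arc of $Q$ in $\phi_w$ if it is
unsettled for $w$ or is associated with a pivot chosen for $w$. By
(ii) and the second condition, each vertex therefore meets
$O(n/\sqrt K)$ used arcs of $Q$. So the third condition also excludes
$O(n/\sqrt K)$ pivots. As $K^{-1}\ll\theta,\alpha$, some pivot remains
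by (iii). \qed

\section{Exact decomposition}\label{sec:exact}

We now construct the absorber. All implicit constants in this section
are absolute.

\begin{lemma}\label{absorb}
Let $n^{-1}\ll\eps,\delta\ll\alpha$ and
$s=\lfloor\delta^{1/3}n\rfloor$. Let $R,G_1,G_2$ be arc-disjoint
digraphs on a set $V$ of $n$ vertices. Suppose that $R$ has in- and
outdegrees at most $2\delta n$ and has an $\ell$-regular spanning
subdigraph $L_0$, and that $G_1,G_2$ are $\eps$-typical and
$\delta$-balanced with density at least $\alpha$. Then for any
one-factors $F_1,\dots,F_s$ there is $A\sub G_1\cup G_2$ such that
$A\cup L$ decomposes into copies of $F_1,\dots,F_s$ for every
$\ell$-regular spanning $L\sub R$.
\end{lemma}

\subsection{Rows}

A \emph{row} is a set of vertex-disjoint directed triangles
$y_j\to z_j\to x_j\to y_j$. We call the $z_j$ its \emph{centres} and
the arcs $x_jy_j$ its \emph{closing arcs}. To \emph{rearrange} a row
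is to permute its centres among its triangles. This does not change
the closing arcs.

\begin{lemma}\label{rows}
Let $Z,X$ be disjoint sets and let $H_0$ be a set of arcs from $Z$ to
$X$. There are a digraph $J$ on a superset of $Z\cup X$, with no
opposite arcs and no arc inside $Z\cup X$, and a partition of
$J\cup H_0$ into rows whose closing arcs lie in $J$, with the
following property. If $H_1$ is any digraph with the same in- and
outdegrees as $H_0$, then the rows can be rearranged to partition
$J\cup H_1$.
\end{lemma}

\begin{proof}
Suppose first that $H_0$ is a perfect matching $\{z_jx_j:j\in[k]\}$.
Take an odd $m\ge k$ and new vertices $y_i,x'_i$ for $i\in\mb{Z}_m$.
Let row $i\in\mb{Z}_m$ consist of the triangles
\[ y_{i+j}\to z_j\to x'_{i+2j}\to y_{i+j}\qquad(j\in[k]), \]
except that $x'_0$ is replaced by $x_j$ whenever it occurs in a
triangle with index $j$. The triangles in a row are vertex-disjoint,
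and all closing arcs are distinct, since $(i+j,i+2j)$ determines
$(i,j)$.

Given a permutation $\pi$ of $[k]$, put $z_{\pi(j)}$ in triangle $j$
of every row. Then the arcs $y_iz$ with $i\in\mb{Z}_m$, $z\in Z$ and
the arcs $zx'_i$ with $i\ne0$, $z\in Z$ each occur exactly once,
whatever $\pi$ is. Let $J$ consist of these and the closing arcs. The
remaining arcs of the rows form the matching
$\{z_{\pi(j)}x_j:j\in[k]\}$, which equals $H_1$ for a suitable $\pi$.

Next suppose that all vertices of $Z\cup X$ have the same degree $d$
in $H_0$. By K\"onig's theorem, $H_0$ and $H_1$ each split into $d$
perfect matchings. So we can use the construction above $d$ times,
with different new vertices each time.

In general, $H_0$ is an induced subdigraph of a digraph $H'_0$ of this
last kind. To obtain one, repeatedly add a disjoint copy with the
roles of the two sides exchanged, and join the two copies of each
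vertex whose degree is less than the maximum. Apply the previous case
to $H'_0$ and add $H'_0\sm H_0$ to $J$. This suffices, as
$(H'_0\sm H_0)\cup H_1$ has the same degrees as $H'_0$.
\end{proof}

\subsection{Circulations}

We can only afford to use Lemma~\ref{rows} on digraphs of bounded
size. The next two lemmas will let us split a large exchange into
bounded ones.

\begin{lemma}\label{walks}
Let $n$ be large and $\Delta\ge n^{2/3}$. Let $R$ be a digraph on a
set $U$ of $n$ vertices, with in- and outdegrees at most $\Delta$.
There is a list $\mc{C}$ of closed walks on $U$ (not necessarily in
$R$) of length at most seven, with each vertex on $O(\Delta)$ of them,
such that every circulation $f=\sum_{uv\in R}f_{uv}[u,v]$ with all
$f_{uv}\in\{0,\pm1\}$ equals $\sum_{C\in\mc{C}}\lambda_CC$ for some
$\lambda_C\in\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Let $q=\lceil n^{1/3}\rceil$ and $m=\lceil8\Delta/q^2\rceil$, and
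regard $U$ as a subset of $[q]^3$. We may construct the walks on
$[q]^3$, and afterwards apply a map $[q]^3\to U$ that fixes $U$ and is
at most two-to-one. An \emph{edge in direction $j$} is a pair of
points that differ only in coordinate $j$.

For each $uv\in R$ independently, choose a uniformly random point $w$.
Route each of $u$ and $v$ to $w$ by correcting the three coordinates
in order. Let $C_{uv}$ be the closed walk formed by $[u,v]$ and these
two routes. If a route makes a given step in direction $j$, then there
are at most $q^{j-1}$ possibilities for its start, and the first $j$
coordinates of $w$ are determined. So the expected number of routes
using any edge is at most $4\Delta/q$. By Chernoff bounds, we can fix
a choice in which every edge is used at most $qm$ times.

Let $\rho_{ji}$ be the map on $[q]^3$ that sets coordinate $j$ to $i$.
The list $\mc{C}$ consists of the $C_{uv}$, together with $m$ copies of
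the closed walk $(x,y,\rho_{ji}y,\rho_{ji}x)$ for each edge $xy$,
$j\in[3]$ and $i\in[q]$. Each point is on $O(q^2m)=O(\Delta)$ of these
walks.

Given $f$, let $g=f-\sum f_{uv}C_{uv}$. This is an integer circulation
supported on edges, with $\|g\|\le qm$. We eliminate the directions
$j=1,2,3$ in turn, maintaining these properties.

Suppose that $g$ uses only directions $j,\dots,3$. We can write
$g=g_1+\dots+g_q$, where the $g_i$ are integer circulations in these
directions with $\|g_i\|\le m$. Indeed, by integrality of flows we can
round each coefficient of $g/q$ up or down to get an integer
circulation $g_1$. Then $\|g-g_1\|\le(q-1)m$, and we continue by
induction. Since $\partial g_i=0$, the steps between $x$ and
$\rho_{ji}x$ cancel in the following sum, giving
\[ \sum_{xy}g_i(xy)\,(x,y,\rho_{ji}y,\rho_{ji}x)=g_i-\rho_{ji}(g_i). \]
Thus, using each listed walk with index $j$ at most once, we can
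replace $g$ by $g'=\sum_i\rho_{ji}(g_i)$. This uses only directions
greater than $j$. An edge on which coordinate $j$ equals $i$ receives
contributions only from $g_i$, and only from $q$ edges, so
$\|g'\|\le qm$. After three rounds nothing remains.
\end{proof}

\begin{lemma}\label{expander}
For every $m\ge1$ there is a multigraph on $m$ vertices with maximum
degree $O(1)$ such that any vector in $\{0,\pm1\}^m$ with sum zero is
the vector of net outflows of some integer flow carrying at most one
unit on each edge.
\end{lemma}

\begin{proof}
Take a bounded degree expander with between $m$ and $4m$ vertices (see
\cite{HLW}). Identify groups of at most four vertices to leave exactly
$m$, delete loops, and repeat each edge a sufficiently large constant
number of times. Then at least $\min\{|X|,m-|X|\}$ edges leave each
vertex set $X$, so the max-flow min-cut theorem gives the flow.
\end{proof}

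\subsection{Cells}

Let $R$ and $L_0$ be as in Lemma~\ref{absorb}. We call vertices
outside $V$ \emph{new}; they will be given images in $V$ later.

\begin{lemma}\label{cells}
There are a digraph $B$ on a superset of $V$, with no opposite arcs
and no arc inside $V$, and a family of subdigraphs of $B\cup R$,
called cells, such that:
\begin{enumerate}
\item each cell has $O(1)$ vertices, and none of them is both a tail
and a head in that cell;
\item there are $O(\delta n^2)$ cells, each vertex of $V$ is in
$O(\delta n)$ of them, and each new vertex is in two;
\item for every $\ell$-regular spanning $L\sub R$ we can partition
$B\cup L$ into shares $H^L\sub H$, one for each cell $H$, so that the
in- and outdegrees of $H^L$ do not depend on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $v$ two copies $v^+,v^-$, and identify each arc $ab$
with the flow $[a^+,b^-]$. A digraph $H$ is then a flow, and
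$\partial H$ records all its in- and outdegrees. In particular,
$f=L-L_0$ is a circulation, with coefficients $f_{ab}\in\{0,\pm1\}$
for $ab\in R$.

Fix a permutation $\sigma$ of $V$ with no fixed point. For $ab\in R$
let $T_{ab}$ be the closed walk $(a^+,b^-,\sigma(b)^+)$. As
$\sum_af_{ab}=0$ for each $b$, we have
\[ f-\sum_{ab\in R}f_{ab}T_{ab}=\sum_{ab\in R}f_{ab}[a^+,\sigma(b)^+]. \]
Apply Lemma~\ref{walks} to the digraph on $V^+$ with arcs
$a^+\sigma(b)^+$ for $ab\in R$, omitting loops, and add the $T_{ab}$
to the resulting list. This gives a list $\mc{C}$, independent of $L$,
with each vertex on $O(\delta n)$ walks, such that
\begin{equation}\label{sum}
L-L_0=\sum_{C\in\mc{C}}\lambda_CC
\quad\text{for some }\lambda_C\in\{0,\pm1\}.
\end{equation}
No walk contains both copies of a vertex. We discard all steps
$[u,u]$, and all walks with no other steps.

A \emph{link} from $u$ to $v$, where $u,v\in V^+\cup V^-$, is a path
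of length two or three whose vertices alternate in sign, and whose
inner vertices are new and belong to no other link. Each of its edges
is regarded as an arc from the $+$ end to the $-$ end. Split these
arcs into two halves: the set $P$ of those traversed forwards and the
set $P'$ of those traversed backwards. Then
$\partial P-\partial P'=u-v$.

To join two cells by a \emph{channel of type $\{u,v\}$}, we create two
links from $u$ to $v$, with halves $P_1,P'_1$ and $P_2,P'_2$, and add
them to $B$ and to both cells. Initially the share of one cell
contains $P_1\cup P'_2$ and that of the other contains $P'_1\cup P_2$.
By exchanging the halves of one link, we can add $u-v$ to $\partial$
of either share and subtract it from the other.

Now create a cell $H_C$ for each $C\in\mc{C}$. Create a further cell,
called a \emph{port of type $\{u,v\}$}, for each arc $[u,v]$ of $R$
and for each step $[u,v]$ of each walk in $\mc{C}$. The port of an arc
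contains that arc, which is initially in its share if it lies in
$L_0$. The port of a step of $C$ is joined to $H_C$ by a channel of
the port's type. Finally, for each type, join the ports of that type
by channels of that type along the edges of a multigraph from
Lemma~\ref{expander}. Then (i) and (ii) hold, and the initial shares
partition $B\cup L_0$.

Given $L$, first put each arc of $R$ in the share of its port if and
only if it lies in $L$. Next, for each step $[u,v]$ of each $C$, move
$\lambda_C(u-v)$ from its port to $H_C$. The total change at $H_C$ is
$\lambda_C\partial C=0$. The change at each port of type $\{u,v\}$ is
now $0$ or $\pm(u-v)$, and these changes sum to zero, by comparing
coefficients of $[u,v]$ in \eqref{sum}. By Lemma~\ref{expander} we can
cancel them all using the channels between ports. The shares now
partition $B\cup L$ and have their initial degrees, which proves
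(iii).
\end{proof}

\subsection{Proof of Lemma \ref{absorb}}

Take the cells of Lemma~\ref{cells}. For each cell $H$, apply
Lemma~\ref{rows} to $H^{L_0}$, with $Z$ and $X$ the tails and heads of
$H$, using separate additional new vertices for different cells. This
gives a digraph $J_H$ on $O(1)$ vertices, whose vertex set we call a
\emph{block}. Let $J=B\cup\bigcup_HJ_H$. The rows partition
$J\cup L_0$, and by Lemma~\ref{cells}(iii) they can be rearranged to
partition $J\cup L$ for any $\ell$-regular spanning $L\sub R$.

\nib{Embedding the rows.}
There are $O(\delta n^2)$ new vertices. Each is in at most two blocks,
and so has degree at most $t$ in $J$, by our choice of $t$. Each
vertex of $V$ is in $O(\delta n)$ blocks. We map $J$ to $G_1$, fixing
$V$ and choosing images for the new vertices one at a time. The image
of $x$ must be joined in the right directions to the images of its
neighbours mapped so far. We also require that it
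\begin{itemize}
\item differs from all existing images of vertices in blocks that
contain $x$, or that share a new vertex with a block containing $x$,
\item has been chosen fewer than $\sqrt\delta n$ times, and
\item causes no arc of $G_1$ to be used twice.
\end{itemize}
The first rule ensures that the neighbours of any new vertex have
distinct images, so typicality gives at least $(\alpha/2)^tn$
candidates. By the second rule, each vertex meets $O(\sqrt\delta n)$
used arcs. The three rules therefore exclude $O(\sqrt\delta n)$
candidates, and the process succeeds.

The resulting map is injective on arcs and on each block, so we may
identify $J$ and the rows with their images. There are
$O(\delta n^2)$ rows, each has $O(1)$ vertices, and each vertex is in
$O(\sqrt\delta n)$ rows.

\nib{Completing the factors.}
Greedily assign each row to some $w\in[s]$, so that each $w$ receives
at most $\sqrt\delta n$ rows and these are vertex-disjoint. This is
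possible because only $O(\sqrt\delta n)<s$ choices are excluded at any
step.

For each triangle $y\to z\to x\to y$ assigned to $w$, choose a
position of $F_w$, keeping the chosen positions at mutual distance at
least four. Let $\psi_w$ send this position to the centre $z$, its
predecessor to $y$ and its successor to $x$. The domain $S_w$ of
$\psi_w$ has size $O(\sqrt\delta n)$. The arcs of $F_w[S_w]$ are sent
to the arcs $yz$ and $zx$, and also to the closing arc $xy$ if the
chosen position lies in a triangle of $F_w$.

Apply Lemma~\ref{pack} in $G_2$ with $\theta=1/2$ and
$\eta=\delta^{1/3}$. We obtain arc-disjoint copies of $F_1,\dots,F_s$.
Their union contains every non-closing arc of every row, so it has the
form $A\cup L_0$ with $A\sub G_1\cup G_2$.

Given $L$, rearrange the rows to partition $J\cup L$. In each copy
this merely permutes some vertices among the chosen positions, so we
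still have copies of $F_1,\dots,F_s$. Only the non-closing arcs of the
rows are affected, and the net effect on these is to replace $L_0$ by
$L$. Hence the new copies decompose $A\cup L$. \qed

\section{The proof}\label{sec:pf}

\subsection{Proof of Theorem \ref{main}}

Choose $n^{-1}\ll\eps,\gamma\ll\delta\ll\alpha$, and let
$s=\lfloor\delta^{1/3}n\rfloor$ and $\ell=\lfloor\delta r/2\rfloor$.
Assign each arc of $G$ independently to $R$, $G_1$ or $G_2$, with
probabilities $\delta$, $(1-\delta)/2$ and $(1-\delta)/2$. By Chernoff
bounds we can assume that all three digraphs are $2\eps$-typical, with
all in- and outdegrees within $n^{2/3}$ of their expectations.

Packing any $\ell$ one-factors in $R$ by Lemma~\ref{pack} shows that
$R$ has an $\ell$-regular spanning subdigraph. So Lemma~\ref{absorb},
with $\alpha/3$ in place of $\alpha$, gives an absorber $A$ for the
first $s$ of the given factors. Note that $A$ is $(s-\ell)$-regular.

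Let $D=G\sm(A\cup R)$. Its in- and outdegrees are $\rho\pm n^{2/3}$,
where $\rho=r-s+\ell-\delta r$. We have removed $O(\delta^{1/3}n)$
arcs at each vertex, so $D$ is $\delta^{1/4}$-typical with density at
least $\alpha/2$. By Lemma~\ref{pack}, with $\theta=\gamma$ and all
$S_w$ empty, we can pack the next $b=\lfloor(1-2\gamma)\rho\rfloor$
factors in $D$. The uncovered part $E$ of $D$ has in- and outdegrees
at most $3\gamma n$. The number of remaining factors is
\[ h=r-s-b=(\rho-b)+(\delta r-\ell)\in[\delta r/2,\,2\delta r/3]. \]

Greedily partition $E$ into $h$ matchings, possibly empty, each with
at most $\sqrt\gamma n$ arcs. This is possible because each arc meets
at most $12\gamma n$ others, and at most $4\sqrt\gamma n$ matchings can
be full. Assign one matching to each remaining factor $F_w$, and let
$\psi_w$ map an induced matching of $F_w$ onto it, respecting
directions. Apply Lemma~\ref{pack} in $R$, with $\theta=1/4$,
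$\eta=2\sqrt\gamma$, and $\alpha\delta/2$ in place of $\alpha$. This
packs the remaining factors in $E\cup R$ so as to cover $E$.

We have now packed $r-s$ factors in $G\sm A$, and the uncovered arcs
form a subdigraph $L$ of $R$. It is regular of degree
$r-(s-\ell)-(r-s)=\ell$. So $A\cup L$ decomposes into the first $s$
factors, completing the decomposition of $G$. \qed

\subsection{Proof of Theorem \ref{undir}}

Orient the edges of $G$ independently and uniformly at random. By
Chernoff bounds, we can assume that the result is $2\eps$-typical with
all outdegrees $r\pm n^{2/3}$. While it is not $r$-regular, choose $u$
with outdegree above $r$ and $v$ with outdegree below $r$, and reverse
a path $u\to z\to v$. We require that $z$ has been the middle vertex
fewer than $n^{5/6}$ times.

Each vertex is an end of at most $n^{2/3}$ such paths. So there are at
most $n^{5/3}$ steps, at most $n^{5/6}$ choices of $z$ are excluded,
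and $O(n^{5/6})$ arcs are reversed at each vertex. The digraph
therefore stays $3\eps$-typical, and a suitable path always exists.
Finally, direct each cycle of each two-factor and apply
Theorem~\ref{main}. \qed

\section{Concluding remarks}

The proof shows that $t$ can be taken to be independent of $\alpha$.
It need only be at least ten, for Lemma~\ref{tri}, and bound the
degrees of the new vertices in the absorber.

It is conjectured in \cite{GJKKO} that, for large $n$, the graph $K_n$
decomposes into any spanning regular graphs of bounded degree whose
degrees sum to $n-1$. Permuting vertices preserves the isomorphism
type of any graph, so our absorber may be a useful model for that
problem. Our proof of Lemma~\ref{pack} does not extend to it, since we
cut each factor into bounded pieces by deleting few vertices.

\end{document}
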